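\documentclass[reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Cnu}{\mathbf{C}_\nu}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Fourier optimization and sharp bounds for averages of form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das, Ismoilov, and Ramos bounded the long averages of the form factor of a general sequence in terms of a Fourier optimization constant $\mathbf C_\nu$. We find the optimal form of their theorem. The lower bound can be raised to $\Lambda(\mathbf C_\nu)$, where $\Lambda$ comes from an extremal problem for exponential sums. The gain is strict whenever $\mathbf C_\nu>2$, and for every value of $\mathbf C_\nu$ there is a sequence attaining both the new lower bound and the upper bound. We compute $\Lambda$ on $[1,3]$ and prove that $\Lambda(C)=\frac12+\frac{\log^2C}{8\pi^2C}+O\big(\frac{\log C}{C}\big)$. This improves the lower bounds for primitive $L$-functions and abelian Dedekind zeta functions of every degree at least two. For the zeros of $\operatorname{Re}\zeta$ on the line $\operatorname{Re}s=\frac12-\frac{c}{\log T}$, with $c>0$ fixed, we show under the Riemann hypothesis that the long averages tend to $1$.
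\end{abstract}

\maketitle

\section{Introduction}
Montgomery \cite{M} studied the differences between zeros of the Riemann zeta function through their form factor $F(\alpha,T)$, which he evaluated for $|\alpha|<1$ under the Riemann hypothesis (RH). By a theorem of Goldston \cite{G}, the pair correlation conjecture amounts to saying that the average of $F$ over each fixed interval in $[1,\infty)$ tends to $1$. For long intervals, the bounds $1/3$ and $2$ for this average were found in \cite{G2,GG}. They were sharpened by Carneiro, Chandee, Chirre, and Milinovich \cite{CCChM}, and then by Carneiro, Milinovich, and Ramos \cite{CMR}, who reached $0.9303$ and $1.3208$.

Das, Ismoilov, and Ramos \cite{DIR} extended the method of \cite{CMR} to all sequences obeying two axioms, and expressed their bounds through a single Fourier optimization constant. In this paper we determine the best possible bounds in terms of that constant. The guiding observation is that a long average only sees tight clusters of points, and that a cluster contains a whole number of points.

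\subsubsection*{Notation}
We write $e(x)=e^{2\pi ix}$, $\widehat f(\xi)=\int_\R f(x)e(-x\xi)\,\d x$, $\sinc x=\frac{\sin\pi x}{\pi x}$, and $x_+=\max\{x,0\}$. The unit mass at $\alpha$ is $\dirac_\alpha$. A set $A$ has characteristic function $\chi_A$ and Lebesgue measure $|A|$. For a finite multiset $X\subset\R$ we put $S_X(t)=\sum_{x\in X}e(xt)$. We use the constants
\[
s_0:=\min_{x>0}\frac{\sin x}{x}=-0.217233\ldots,\qquad
s_1:=\frac23\min_{x>0}\frac{(2+\cos x)\sin x}{x}-s_0=-0.07537\ldots.
\]

\subsection{Axiomatic formulation}
We recall the setting of \cite{DIR}. Let $\Gamma=\Gamma(T)$ be a sequence of real numbers, which may have repetitions and may depend on $T$. Fix $\lambda>0$, put $N=\frac{\lambda T}{2\pi}\log T$ and $w(u)=4/(4+u^2)$, and define
\[
\FF_\Gamma(\alpha,T):=\frac1N\sum_{\gamma,\gamma'\in\Gamma\cap(0,T]}T^{i\lambda\alpha(\gamma-\gamma')}w(\gamma-\gamma'),\qquad
\MM_\Gamma(b,\ell,T):=\frac1\ell\int_b^{b+\ell}\FF_\Gamma(\alpha,T)\,\d\alpha .
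\]
The form factor $\FF_\Gamma$ is even and non-negative. The two axioms are as follows.

\smallskip
\noindent\emph{Assumption 1} (A1). The number $n(T)$ of terms of $\Gamma$ in $(0,T]$ satisfies $\liminf_{T\to\infty}n(T)/N=1$.

\smallskip
\noindent\emph{Assumption 2} (A2). There are $\Delta>0$ and a finite Borel measure $\nu$, called the limiting measure, such that $\int\varphi(\alpha)\FF_\Gamma(\alpha,T)\,\d\alpha\to\int\varphi\,\d\nu$ as $T\to\infty$ for every $\varphi\in C_c((-\Delta,\Delta))$.

\smallskip
Since (A2) says nothing about the endpoints, we regard $\nu$ as a measure on $(-\Delta,\Delta)$. Our bounds and their proofs are unchanged if $(0,T]$ is replaced by $[T,2T]$ or $[-T/2,T/2]$.

\subsection{Bounds via Fourier optimization}
Let $\mathcal A_\Delta$ be the Cohn--Elkies class \cite{CE} of even continuous functions $g\ge0$ with $g,\widehat g\in L^1(\R)$ and $\widehat g(\alpha)\le0$ for $|\alpha|\ge\Delta$. Put
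\[
\Cnu:=\inf\Big\{\int\widehat g\,\d\nu\;:\;g\in\mathcal A_\Delta,\ g(0)=1\Big\}.
\]
Under (A1) and (A2) one has $\Cnu\geq1$. Theorems 1 and 2 of \cite{DIR} state that, for $\eps>0$, $b\ge1$, and $\ell\ge\ell_0(b,\eps)$,
\begin{equation}\label{eq:old}
\max\Big\{1+s_0(\Cnu-1),\,\frac12\Big\}-\eps+o(1)<\MM_\Gamma(b,\ell,T)<\Cnu+\eps+o(1)
\end{equation}
as $T\to\infty$. We know of no later improvement of \eqref{eq:old}. Our lower bound comes from the following problem.

\smallskip
\noindent\emph{Extremal Problem} (EP). Given an integer $k\ge1$, find
\[
\E_k:=\inf_{x_1,\dots,x_k\in\R}\ \frac1k\int_0^1\Big|\sum_{j=1}^ke(x_jt)\Big|^2\,\d t .
\]

Let $\Lambda$ be the largest convex function on $[1,\infty)$ such that $\Lambda(k)\le\E_k$ for all $k$. Widely separated points show that $\E_k\le1$. Thus $0\le\Lambda\le1$, and so $\Lambda$ is non-increasing.

\begin{theorem}\label{thm:main}
Let $\Gamma$ satisfy (A1) and (A2) with limiting measure $\nu$, and let $\eps>0$ and $b\ge0$. Then
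\[
\Lambda(\Cnu)-\eps+o(1)<\MM_\Gamma(b,\ell,T)<\Cnu+\eps+o(1)
\]
as $T\to\infty$. The lower bound holds for $\ell\ge(1+b)\ell_0$ and the upper bound for $\ell\ge\ell_0$, where $\ell_0=\ell_0(\Gamma,\eps)$.
\end{theorem}

The upper bound is that of \eqref{eq:old}. Neither bound can be improved, at any value of $\Cnu$.

\begin{theorem}\label{thm:sharp}
For every $C\ge1$ there is a sequence $\Gamma$, independent of $T$ and satisfying (A1) and (A2) with $\Cnu=C$, such that for every $b\geq0$
\[
\lim_{\ell\to\infty}\liminf_{T\to\infty}\MM_\Gamma(b,\ell,T)=\Lambda(C)\qquad\text{and}\qquad
\lim_{\ell\to\infty}\limsup_{T\to\infty}\MM_\Gamma(b,\ell,T)=C.
\]
\end{theorem}

\subsection{Explicit bounds for averages}
We next evaluate $\Lambda$ for small and for large arguments.

\begin{theorem}\label{thm:small}
We have
\[
\Lambda(C)=\begin{cases}1+s_0(C-1),&1\le C\le2,\\ 1+s_0+s_1(C-2),&2\le C\le3,\end{cases}
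\]
and, for all $C\ge1$,
\[
\Lambda(C)\ge\max\Big\{1+s_0+s_1(C-2),\ \frac{C}{2C-1}\Big\}.
\]
In particular, Theorem \ref{thm:main} is strictly stronger than \eqref{eq:old} whenever $\Cnu>2$.
\end{theorem}

\begin{theorem}\label{thm:large}
For integers $k\ge2$ and real $C\ge2$,
\[
\E_k=\frac12+\frac{\log^2k}{8\pi^2k}+O\Big(\frac{\log k}{k}\Big),\qquad
\Lambda(C)=\frac12+\frac{\log^2C}{8\pi^2C}+O\Big(\frac{\log C}{C}\Big).
\]
\end{theorem}

Theorem \ref{thm:large} is the main analytic result of the paper. Its proof identifies the second term with the Dirichlet integral of an analytic function whose modulus is close to a characteristic function.

One may also prescribe the whole measure $\nu$. The best lower bound is then
\[
\mathbf L_\nu:=\inf_\Gamma\ \liminf_{\ell\to\infty}\ \liminf_{T\to\infty}\ \MM_\Gamma(1,\ell,T),
\]
where $\Gamma$ runs over the sequences satisfying (A1) and (A2) with limiting measure $\nu$. For the measures attached to $L$-functions of large degree, Theorem \ref{thm:main} is asymptotically optimal in this stronger sense too.

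\begin{theorem}\label{thm:given}
Let $0<\Delta\le\frac12$ and $\nu=\dirac_0+\nu_0$, where $\nu_0$ is an even non-negative measure on $(-\Delta,\Delta)$ of total mass $m_0\le\frac1{50}$. Then, with an absolute implied constant,
\[
\mathbf L_\nu=\frac12+\frac{\Delta\log^2(1/\Delta)}{8\pi^2}+O\big(\Delta\log(1/\Delta)+m_0\big).
\]
\end{theorem}

\begin{remark}
We have no closed formula for $\E_k$ when $k\ge4$, and we do not determine $\mathbf L_\nu$ exactly for general $\nu$. The zeros of $\zeta(s)$ have $\Cnu<2$, so the constants of \cite{CMR} are unchanged. By Theorem \ref{thm:sharp}, improving on $1+s_0(\Cnu-1)$ or on $\Cnu$ in that case requires more information than the value of $\Cnu$.
\end{remark}

\subsection{Applications}
\subsubsection{$L$-functions of degree $m$}
Assume the grand Riemann hypothesis, and let $\Gamma$ consist of the ordinates of the non-trivial zeros of one of the following functions.
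\begin{itemize}
\item[(S)] A primitive function $L$ of degree $m$ in the Selberg class, where $\log L(s)=\sum b_L(n)n^{-s}$ satisfies the hypothesis $\sum_{n\le x}|b_L(n)\log n|^2\sim x\log x$ of Murty and Perelli. Here the ordinates are taken in $[-T/2,T/2]$.
\item[(D)] The Dedekind zeta function of an abelian number field of degree $m$.
\end{itemize}
By \cite{MP} and \cite{DRTW}, the axioms hold with $\lambda=m$ and $\Delta=1/m$. The limiting measures are $\dirac_0+|\alpha|\,\d\alpha$ and $\dirac_0+m|\alpha|\,\d\alpha$, respectively. It is shown in \cite[\S\S1.4--1.6]{DIR} that $\Cnu\le C_m$, where
\[
C_m=\frac1{\sqrt2}\cot\frac1{\sqrt2\,m}+\frac1{2m}\quad\text{in case (S)},\qquad
C_m=\sqrt{\frac m2}\cot\frac1{\sqrt{2m}}+\frac12\quad\text{in case (D)}.
\]
For $m\ge2$ we have $m<C_m<m+\frac13$, so Theorems \ref{thm:main}, \ref{thm:small}, and \ref{thm:large} give the following.

\begin{corollary}
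In cases (S) and (D), with $m\ge2$, we have for $\eps>0$, $b\ge0$, and all sufficiently large $\ell$
\[
\liminf_{T\to\infty}\MM_\Gamma(b,\ell,T)>\Lambda(C_m)-\eps .
\]
The constant $\Lambda(C_m)=\frac12+\frac{\log^2m}{8\pi^2m}+O\big(\frac{\log m}m\big)$ exceeds that of \cite[Corollaries 8 and 9]{DIR} for every $m\ge2$.
\end{corollary}

The lower bounds in small degree are as follows.
\[
\begin{array}{l|cccc|cccc}
&\multicolumn{4}{c|}{\text{case (S)}}&\multicolumn{4}{c}{\text{case (D)}}\\
m&2&3&4&5&2&3&4&5\\\hline
\text{from \eqref{eq:old}}&0.7467&0.5414&0.5&0.5&0.7109&0.5&0.5&0.5\\
\text{from Theorem \ref{thm:small}}&0.7702&0.6990&0.6257&0.5547&0.7578&0.6823&0.6069&0.5517
\end{array}
\]

\subsubsection{The real and imaginary parts of the Riemann zeta function}
Fix $\theta\in[0,2\pi)$, put $a=\frac12-\frac c{\log T}$, and let $\Gamma(T)$ consist of the real zeros $t\in[T,2T]$ of $\zeta(a+it)+e^{i\theta}\zeta(a-it)$. The choices $\theta=0$ and $\theta=\pi$ give the zeros of $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. Under RH and for fixed $c\ge0$, the axioms hold with $\lambda=2$ by work of Gonek and Ki \cite{GK}; see \cite[\S1.6.3]{DIR}.

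For $c=0$, the long averages lie between $0.7467$ and $2.1660$ by \cite[Corollary 10]{DIR}, and Theorem \ref{thm:main} raises the first number to $0.7702$. For $c>0$ we can replace the bounds of that corollary by an asymptotic formula.

\begin{theorem}\label{thm:rezeta}
Assume RH, and fix $\theta$ and $c>0$. Uniformly for $b\in\R$ and $\ell\ge2$,
\[
\limsup_{T\to\infty}\big|\MM_\Gamma(b,\ell,T)-1\big|\ll_{c,\theta}\ell^{-1/2}\log\ell .
\]
\end{theorem}

Gonek and Ki conjectured a formula for this form factor when $0<c=o(\log T)$. It is restated as Conjecture 1 in \cite{DIR}, where it is disproved for fixed $c$ and the case $c=o(1)$ is left open. We observe in \S\ref{sec:rezeta} that, under RH, the formula as stated there fails in that case as well.

\section{Bounds for the Averages}

\subsection{Localization}
Let $y_j=\frac{\lambda\log T}{2\pi}\gamma_j$, for $1\le j\le n(T)$, be the rescaled terms of $\Gamma\cap(0,T]$. For $\varphi\in L^1(\R)$,
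\begin{equation}\label{eq:inv}
\int_\R\varphi(\alpha)\FF_\Gamma(\alpha,T)\,\d\alpha=\frac1N\sum_{i,j}\widehat\varphi(y_i-y_j)\,w(\gamma_i-\gamma_j).
\end{equation}
We use sliding windows, as in Gallagher's lemma \cite{Ga}. Given $0<h\le1$, let $Y_s$ be the multiset of those $y_j$ that lie in $[s,s+h)$, and let $k_s$ be its cardinality. Then $\frac1h\int_\R k_s\,\d s=n(T)$. We set
\[
P(h,T):=\frac1{Nh}\int_\R k_s^2\,\d s=\frac1N\sum_{i,j}\Big(1-\frac{|y_i-y_j|}h\Big)_+ .
\]

\begin{lemma}\label{lem:loc}
Assume (A2). The following statements hold for large $T$, with implied constants depending only on $\Gamma$.
\begin{enumerate}
\item[(i)] We have $\int_\beta^{\beta+1}\FF_\Gamma(\alpha,T)\,\d\alpha\ll1$ for all $\beta\in\R$, and $P(h,T)\ll1$.
\item[(ii)] We have $\lim_{h\to0}\limsup_{T\to\infty}P(h,T)\le\Cnu$.
\item[(iii)] For $b\in\R$ and $\ell\ge1/h$,
\[
\MM_\Gamma(b,\ell,T)=\frac1{Nh}\int_\R\bigg(\frac1\ell\int_b^{b+\ell}|S_{Y_s}(\alpha)|^2\,\d\alpha\bigg)\d s+O\Big(\frac{\log(2+h\ell)}{h\ell}+\frac1{\log^2T}\Big).
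\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\varphi(\alpha)=(1-2|\alpha|/\Delta)_+$ has $\widehat\varphi\ge0$. Hence \eqref{eq:inv} and (A2) give $\int\varphi(\alpha-\beta)\FF_\Gamma\,\d\alpha\le\int\varphi\,\FF_\Gamma\,\d\alpha\ll1$, and the first claim of (i) follows. Let $K_h(\alpha)=h\sinc^2(h\alpha)$, so that $\widehat{K_h}(y)=(1-|y|/h)_+$. When $|y_i-y_j|\le1$ we have $w(\gamma_i-\gamma_j)=1+O(\log^{-2}T)$. Therefore $P(h,T)\le P(1,T)\ll\int K_1\FF_\Gamma\,\d\alpha\ll1$.

For (ii), take $g\in\mathcal A_\Delta$ with $g(0)=1$. If $\psi\in C_c((-\Delta,\Delta))$ and $0\le\psi\le1$, then $\widehat g\le\widehat g\,\psi+(\widehat g)_+(1-\psi)$. The last term is supported in $[-\Delta,\Delta]$ and tends to zero uniformly as $\psi$ increases to $\chi_{(-\Delta,\Delta)}$. So (A2) and (i) give $\limsup_T\int\widehat g\,\FF_\Gamma\,\d\alpha\le\int\widehat g\,\d\nu$. Since $g\ge0$, it follows from \eqref{eq:inv} that
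\[
\min_{|y|\le h}g(y)\cdot\limsup_{T\to\infty}P(h,T)\le\int\widehat g\,\d\nu .
\]
Now let $h\to0$ and take the infimum over $g$.

For (iii), let $\varphi=\ell^{-1}\chi_{[b,b+\ell]}$. If $\alpha$ is at distance $d$ from $\{b,b+\ell\}$, then
\[
|\varphi(\alpha)-(\varphi*K_h)(\alpha)|\ll\frac1\ell\min\Big\{1,\frac1{hd},\frac{\ell}{hd^2}\Big\}.
\]
By (i), replacing $\varphi$ with $\varphi*K_h$ in $\MM_\Gamma=\int\varphi\,\FF_\Gamma\,\d\alpha$ costs $O(\log(2+h\ell)/(h\ell))$. We then apply \eqref{eq:inv} and remove the weight $w$, at a cost of $O(P(h,T)/\log^2T)$. What remains is $N^{-1}\sum_{i,j}\widehat\varphi(y_i-y_j)(1-|y_i-y_j|/h)_+$, which is the stated main term.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $X=\{x_1,\dots,x_k\}$ we have
\begin{equation}\label{eq:pairs}
\frac1k\int_0^1|S_X(t)|^2\,\d t=1+\frac2k\sum_{i<j}\sinc\big(2(x_j-x_i)\big).
\end{equation}
Thus $\E_k\ge1+s_0(k-1)$, with equality for $k=1,2$. It follows that $\Lambda(C)=1+s_0(C-1)$ on $[1,2]$. In particular, $\Lambda$ has a supporting line at every point of $[1,\infty)$, including the endpoint.

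Choose $u,v\ge0$ with $u-v\Cnu=\Lambda(\Cnu)$ and $\E_k\ge u-vk$ for all $k\geq1$. After rescaling, every window satisfies
\[
uk_s-vk_s^2\le\frac1\ell\int_0^\ell|S_{Y_s}(\alpha)|^2\,\d\alpha .
\]
Lemma \ref{lem:loc}(iii) and (A1) now give
\[
\liminf_{T\to\infty}\MM_\Gamma(0,\ell,T)\ge u-v\limsup_{T\to\infty}P(h,T)-O\Big(\frac{\log(2+h\ell)}{h\ell}\Big).
\]
By part (ii), the right-hand side exceeds $\Lambda(\Cnu)-\eps/2$ if we take first $h$ small and then $\ell$ large. By part (i), $\MM_\Gamma(b,\ell,T)-\MM_\Gamma(0,\ell,T)\ll(1+b)/\ell$. This proves the lower bound. The upper bound follows from parts (ii) and (iii), because $|S_{Y_s}|\le k_s$.\qed

\subsection{Proof of Theorem \ref{thm:rezeta}}\label{sec:rezeta}
Put $\delta=\frac12-a=c/\log T$. Under RH we may write $\zeta(a+it)=|\zeta(a+it)|e^{-i\phi(t)}$ with $\phi$ smooth, and $\Gamma(T)$ consists of the zeros of $\cos(\phi(t)+\theta/2)$. The partial fraction formula for $\zeta'/\zeta$ gives
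\begin{equation}\label{eq:phase}
\phi'(t)=\frac12\log\frac t{2\pi}+\sum_{\zeta(1/2+i\gamma)=0}\frac{\delta}{\delta^2+(t-\gamma)^2}+O\Big(\frac1t\Big).
\end{equation}
In particular $\phi'>0$ on $[T,2T]$, so the elements of $\Gamma(T)$ are simple.

Let $n_j$ count the ordinates $\gamma\in(0,3T]$ of zeros of $\zeta$ with $j\le\gamma\log T<j+1$. These ordinates satisfy (A2) by Montgomery's theorem \cite{M}, so Lemma \ref{lem:loc}(i) gives $\sum_jn_j^2\ll T\log T$. For $t\in[T,2T]$ with $r\le t\log T<r+1$, formula \eqref{eq:phase} yields
\[
\phi'(t)\ll_c\Big(1+\sum_j\frac{n_j}{1+(r-j)^2}\Big)\log T .
\]
By Young's inequality, $\int_T^{2T}\phi'(t)^2\,\d t\ll_cT\log^2T$.

A window $[s,s+h)$ corresponds to an interval $I_s\subset[T,2T]$ of length at most $\pi h/\log T$. Since $\phi$ increases by $\pi$ between consecutive elements of $\Gamma(T)$,
\[
k_s(k_s-1)\le2(k_s-1)_+^2\le\frac2{\pi^2}\Big(\int_{I_s}\phi'\Big)^2\ll\frac h{\log T}\int_{I_s}(\phi')^2 .
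\]
Hence $\frac1{Nh}\int k_s(k_s-1)\,\d s\ll_ch$. Also $\big||S_{Y_s}|^2-k_s\big|\le k_s(k_s-1)$. Integrating \eqref{eq:phase} and using the Riemann--von Mangoldt formula gives $n(T)\sim N$, uniformly for $0<\delta\le\frac14$. The theorem follows from Lemma \ref{lem:loc}(iii) with $h=\ell^{-1/2}$.\qed

\begin{remark}
For any $0<c=o(\log T)$, the formula in \cite[Conjecture 1]{DIR} implies
\[
\FF_\Gamma(\alpha,T)\le(2+o(1))\,T^{-4|\alpha|}\log T+\tfrac12+o(1)\qquad(|\alpha|\le3).
\]
It therefore implies $\int(1-|\alpha|/3)_+\FF_\Gamma\,\d\alpha\le\frac52+o(1)$. But for this test function all terms in \eqref{eq:inv} are non-negative, and the diagonal contributes $3n(T)/N=3+o(1)$. So under RH the formula fails for every such $c$, including $c=o(1)$.
\end{remark}

\section{The Extremal Problem}
In this section $X=\{x_1,\dots,x_k\}$ and $S=S_X$. Since $|S|$ is even, $2k\E_k=\inf_X\int_{-1}^1|S|^2$. All implied constants are absolute.

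\subsection{Proof of Theorem \ref{thm:small}}
The bound $\E_k\ge\frac12$ follows from the Fej\'er kernel, as in \cite[\S2.2]{DIR} and in the classical theory of power sums \cite[Chapter 5]{M10}. We use a trapezoid instead. For $0<\eta\le1$, let $\tau(t)=(1+\eta-|t|)_+-(\eta-|t|)_+$. Then $\widehat\tau(0)=1+2\eta$ and $\widehat\tau\ge-\eta^2$. Comparing $\tau$ with $\chi_{[-1,1]}$, we get
\begin{equation}\label{eq:trap}
\int_{-1}^1|S|^2\ge(1+2\eta)k-\eta^2k(k-1)+2\int_\eta^1(t-\eta)|S(t)|^2\,\d t-2\int_0^\eta(\eta-s)|S(1+s)|^2\,\d s .
\end{equation}
Discard the first integral on the right, use $|S|\le k$ in the second, and take $\eta=1/(2k-1)$. This gives
\begin{equation}\label{eq:explicit}
\E_k\ge\frac k{2k-1}.
\end{equation}
The function $C/(2C-1)$ is convex, so it is a lower bound for $\Lambda(C)$.

We have already computed $\Lambda$ on $[1,2]$. It remains to show that $\E_k\ge1+s_0+s_1(k-2)$ for all $k$, with equality for $k=2,3$. This is clear for $k\le2$. For $k\ge6$ the right-hand side is less than $\frac12$. The cases $k=3,4,5$ are Lemma \ref{lem:345} in the appendix.\qed

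\subsection{Proof of Theorem \ref{thm:large}: the upper bound for $\E_k$}
We may assume that $k$ is large. The points $x_j$ will form a level set of the phase of a bounded analytic function. For inner functions, this way of producing a spectral gap is familiar from the theory of Clark measures \cite{Cl,P}.

Let $L\ge2$ and $A=[-L/2,L/2]$. For $y\in\R$ at distance $d$ from $A$, put
\[
\omega(y)=\tfrac12\log^+d+\tfrac12\log^+(d/L),
\]
where $\log^+x=\log\max\{x,1\}$. In the upper half-plane, consider the outer function
\[
G(z)=\exp\bigg(\frac i\pi\int_\R\Big(\frac1{y-z}-\frac y{1+y^2}\Big)\omega(y)\,\d y\bigg).
\]
It satisfies $|G|\le1$, and $|G|=e^{-\omega}$ on $\R$. So $G$ lies in the Hardy space $H^2$, and $\int_{\R\setminus A}|G|^2=2\log L+4$. On $A$ we have $G(x)=e(\vartheta(x))$, where $\vartheta$ is smooth and odd, and
\[
0<\vartheta'(x)=\frac1{2\pi^2}\int_\R\frac{\omega(y)}{(y-x)^2}\,\d y\ll\frac{\log(2+L/2-|x|)}{1+L/2-|x|}.
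\]
Thus $\int_A(\vartheta')^2\ll1$. Moreover,
\[
W:=\int_A\vartheta'=\frac1{\pi^2}\int_1^\infty\omega\Big(\frac L2+r\Big)\Big(\frac1r-\frac1{r+L}\Big)\,\d r=\frac{\log^2L}{4\pi^2}+O(\log L).
\]
By continuity we can choose $L$ with $L+W=k$. Then $\psi(x)=x+\vartheta(x)+\frac{k+1}2$ increases from $\frac12$ to $k+\frac12$ on $A$. Define $x_1,\dots,x_k$ by $\psi(x_j)=j$.

Let $\Theta(z)=e\big(z+\frac{k+1}2\big)G(z)$, and put $u=\frac1\pi\arg(1-\Theta)$ on $\R$. For $0<r<1$, the power series of the logarithm shows that $\log(1-r\Theta)\in e(z)H^2$. So the Fourier transform of $\arg(1-r\Theta)$ vanishes on $(-1,1)$. Since $|\arg(1-r\Theta)|\le\frac\pi2|G|$, we may let $r\to1$ in $L^2(\R)$. Therefore $\widehat u=0$ almost everywhere on $(-1,1)$, and $u_1:=u\chi_{\R\setminus A}$ satisfies $\|u_1\|_2^2\ll\log L$.

On $A$ we have $u=\psi-\lfloor\psi\rfloor-\frac12$, which vanishes at both endpoints. Hence $(u\chi_A)'=q-\sum_j\dirac_{x_j}$ as distributions, where $q=(1+\vartheta')\chi_A$. Taking Fourier transforms,
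\[
S(-t)=\widehat q(t)+2\pi it\,\widehat{u_1}(t)\qquad\text{for almost all }t\in(-1,1).
\]
Now $\|q\|_2^2=L+2W+O(1)=k+W+O(1)$. Also $\int_{-1}^1t^2|\widehat q(t)|^2\,\d t\ll1$, because $|t\widehat{\chi_A}(t)|\le1$ and $\|\vartheta'\chi_A\|_2\ll1$. Expanding the square and applying the Cauchy--Schwarz inequality to the cross term, we obtain
\[
\int_{-1}^1|S|^2\le k+W+O(\log L)=k+\frac{\log^2k}{4\pi^2}+O(\log k).
\]

\subsection{Proof of Theorem \ref{thm:large}: the lower bound for $\E_k$}
Let $X$ be arbitrary, and put $D=\int_{-1}^1|S|^2-k$. Writing $1=(1-|t|)+|t|$, we see that $D=D_1+D_2$, where
\[
D_1=\sum_{i\ne j}\sinc^2(x_i-x_j),\qquad D_2=\int_{-1}^1|t|\,|S(t)|^2\,\d t .
\]
We must show that $D\ge\frac{\log^2k}{4\pi^2}-O(\log k)$. We may assume that $k$ is large and that $D\le\log^2k$.

Let $\kappa(x)=\frac12\sinc^2(x/2)$, so that $\widehat\kappa(\xi)=(1-2|\xi|)_+$. Define
\[
\rho(x)=\sum_j\kappa(x-x_j),\qquad\Phi(x)=\sum_je(-x_j)\,\kappa(x-x_j).
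\]
Then $|\Phi|\le\rho$ and $\widehat\Phi(\xi)=\widehat\kappa(\xi)\overline{S(1+\xi)}$. Split $\Phi=H+\Psi$, where $\widehat H=\widehat\Phi\,\chi_{[0,\infty)}$. The function $H$ is bounded and analytic in the upper half-plane, and its Dirichlet integral is
\[
\mathcal D:=\frac1\pi\iint_{y>0}|H'(x+iy)|^2\,\d x\,\d y=\int_0^{1/2}\xi(1-2\xi)^2|S(1+\xi)|^2\,\d\xi .
\]

\begin{lemma}\label{lem:selberg}
We have $D\ge\mathcal D+2\|\Psi\|_2^2$.
\end{lemma}

\begin{proof}
We use Selberg's minorant $m(t)=\sinc^2(t)/(1-t^2)$ of $\chi_{[-1,1]}$; see \cite{V}. Its Fourier transform is
\[
\widehat m(x)=\Big(1-|x|+\frac{\sin2\pi|x|}{2\pi}\Big)\chi_{[-1,1]}(x)\ge0 .
\]
Hence $\int m|S|^2\ge k$, and so $D\ge\int(\chi_{[-1,1]}-m)|S|^2$. The product formula for the sine gives $1-m(t)\ge t^2$ on $[-1,1]$. For $0\le\xi\le\frac12$ we have $\sinc\xi\ge1-2\xi^2\ge(1-2\xi)(1+\xi)^2$, whence
\[
-2m(1+\xi)=\frac{\xi\sinc^2\xi}{(1+\xi)^2(1+\xi/2)}\ge\xi(1-2\xi)^2 .
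\]
Thus $D\ge\mathcal D+2\int_0^1t^2|S|^2\,\d t$. Finally, $\|\Psi\|_2^2=\int_{1/2}^1(2t-1)^2|S|^2\,\d t\le\int_0^1t^2|S|^2\,\d t$.
\end{proof}

The next lemma shows that $|H|$ seldom takes intermediate values.

\begin{lemma}\label{lem:rigid}
We have $\big\|\rho-|H|\big\|_2^2\ll D$. Moreover, for $0<\eta\le\frac14$,
\begin{equation}\label{eq:rigid}
\int_{\{\rho\le1-2\eta\}}\rho(x)\,\d x\le\frac{4D}{\eta^2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|\Phi|\le\rho$ and $(\kappa*\kappa)(x)\ll x^{-2}$,
\[
\big\|\rho-|\Phi|\big\|_2^2\le\int_\R\big(\rho^2-|\Phi|^2\big)=2\sum_{i\ne j}\sin^2\!\big(\pi(x_i-x_j)\big)\,(\kappa*\kappa)(x_i-x_j)\ll D_1 .
\]
Together with $\|\Psi\|_2^2\le D$, this proves the first claim.

Let $\mathsf A$ be the operator on $L^2([-\frac12,\frac12])$ with kernel $S(s-t)$. It is the sum of the orthogonal projections onto the $k$ unit vectors $t\mapsto e(x_jt)$. Its non-zero eigenvalues $\mu_i$ are those of the Gram matrix $(\sinc(x_i-x_j))_{i,j}$, so $\sum_i(\mu_i-1)^2\le D_1$. Consider the unit vectors $f_x(t)=\sqrt2\,e(xt)\chi_{[-1/4,1/4]}(t)$. They satisfy $\langle\mathsf Af_x,f_x\rangle=\rho(x)$. Put
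\[
V(x):=\|(\mathsf A-\rho(x))f_x\|^2=\|\mathsf Af_x\|^2-\rho(x)^2 .
\]
By Plancherel's theorem,
\[
\int_\R V=2\int_{-1/4}^{1/4}\int_{-1/2}^{1/2}|S(s-t)|^2\,\d s\,\d t-\int_\R\widehat\kappa^{\,2}|S|^2\le\int_{-1}^1\big(1-\widehat\kappa^{\,2}\big)|S|^2\le4D_2 .
\]

Let $\mathsf Q$ be the spectral projection of $\mathsf A$ for the interval $(0,1-\eta)$. Its rank is at most $D_1/\eta^2$. Since $\int|\langle f,f_x\rangle|^2\,\d x\le2\|f\|^2$ for every $f$, we get $\int\|\mathsf Qf_x\|^2\,\d x\le2D_1/\eta^2$.

Suppose now that $\rho(x)\le1-2\eta$. Every $\mu\ge1-\eta$ satisfies $\mu-\rho(x)\ge\eta\max\{1,\mu\}$, and hence $\mu\le(\mu-\rho(x))^2/\eta^2$. Expanding $f_x$ in eigenvectors of $\mathsf A$ gives $\rho(x)\le\|\mathsf Qf_x\|^2+V(x)/\eta^2$. Integration yields \eqref{eq:rigid}.
\end{proof}

\subsubsection*{Level sets}
For $s>0$ put $B_s=\{x\in\R:|H(x)|>s\}$ and $\beta(s)=|\{x\in\R:|\Psi(x)|>s/2\}|$. We have $\int\rho=k$ and $\int\rho^2\le k+D$. So \eqref{eq:rigid} with $\eta=\frac14$ and the Cauchy--Schwarz inequality give $|\{\rho>\frac12\}|\ge(k-64D)^2/(k+D)$. By the first claim of Lemma \ref{lem:rigid},
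\begin{equation}\label{eq:big}
|B_s|\ge k-O(D)\ge k/2\qquad(0<s\le\tfrac14).
\end{equation}

Let $0<s<\sigma<1$. Each point of $B_s\setminus B_\sigma$ is of one of three types.
\begin{itemize}
\item It has $\rho>\frac{1+\sigma}2$, and therefore $\rho-|H|>\frac{1-\sigma}2$.
\item It has $\frac s2<\rho\le\frac{1+\sigma}2$.
\item It has $\rho\le\frac s2$, and therefore $|\Psi|>\frac s2$.
\end{itemize}
Lemma \ref{lem:rigid}, with $\eta=\frac{1-\sigma}4$, bounds the measure of the first two types. We obtain
\begin{equation}\label{eq:thin}
|B_s\setminus B_\sigma|\ll\frac{D}{s(1-\sigma)^2}+\beta(s)\le\frac{(1+Ds)\,(1+s^2\beta(s))}{s^2(1-\sigma)^2}.
\end{equation}

\subsubsection*{The Dirichlet integral}
Carleson's formula \cite{C} (see also \cite[Chapter 7]{EKMR}) expresses a Dirichlet integral as the contribution of the outer factor plus a non-negative contribution of the inner factor. We drop the latter and pass from the disc to the half-plane by a M\"obius map, under which both sides are invariant. This gives
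\begin{equation}\label{eq:carleson}
\mathcal D\ge\frac1{4\pi^2}\iint_{\R^2}\frac{\big(|H(x)|^2-|H(y)|^2\big)\big(\log|H(x)|-\log|H(y)|\big)}{(x-y)^2}\,\d x\,\d y .
\end{equation}

We also need a rearrangement inequality of a well-known kind (compare \cite{GR}). If $B'\subset B$ have finite positive measure, then
\begin{equation}\label{eq:rearr}
\int_{B'}\int_{\R\setminus B}\frac{\d y\,\d x}{(x-y)^2}\ge2\log\frac{|B|}{|B\setminus B'|}.
\end{equation}
To see this, let $r(x)=|B'\cap(x,\infty)|$ and $d=|B\setminus B'|$. Since $|B\cap(x,\infty)|\le r(x)+d$, the points $y>x$ contribute at least $1/(r(x)+d)$ to the inner integral. The map $r$ carries Lebesgue measure on $B'$ to Lebesgue measure on $[0,|B'|]$, so these contributions integrate to at least $\log(|B|/d)$. The points $y<x$ are treated in the same way.

When $|H(x)|>|H(y)|$, the numerator in \eqref{eq:carleson} is the integral of $2\sigma/s$ over all $s,\sigma\in[\,|H(y)|,|H(x)|\,)$. We keep only the part with $s<\sigma$. By the symmetry in $x$ and $y$, Tonelli's theorem, and \eqref{eq:rearr},
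\[
\mathcal D\ge\frac1{\pi^2}\int_{k^{-1/2}}^{1/4}\int_s^1\log\frac{|B_s|}{|B_s\setminus B_\sigma|}\;2\sigma\,\d\sigma\,\frac{\d s}s .
\]
By \eqref{eq:big} and \eqref{eq:thin}, the logarithm is at least
\[
\log(ks^2)-\log(1+Ds)-s^2\beta(s)-2\log\frac1{1-\sigma}-O(1).
\]
The first term contributes $\frac14\log^2k+O(\log k)$ to the double integral. The second contributes $O(\log^2(2+D))=O(\log k)$, and the last two also contribute $O(\log k)$. The third removes at most $\int_0^\infty s\beta(s)\,\d s=2\|\Psi\|_2^2$. Therefore
\[
\mathcal D\ge\frac{\log^2k}{4\pi^2}-\frac2{\pi^2}\|\Psi\|_2^2-O(\log k).
\]
Lemma \ref{lem:selberg} absorbs the middle term and gives the required bound for $D$.

\subsection{Proof of Theorem \ref{thm:large}: the function $\Lambda$}
The upper bound follows from $\Lambda(C)\le\E_{\lfloor C\rfloor}$. For the lower bound, choose $c>0$ so that
\[
\Lambda_0(x)=\frac12+\frac{\log^2x}{8\pi^2x}-\frac{c\log x}x
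\]
satisfies $\Lambda_0(k)\le\E_k$ for all $k$. This function is convex on some half-line $[x_0,\infty)$. As $C\to\infty$, its tangent line at $C$ tends to $\frac12$ uniformly on $[1,x_0]$. In view of \eqref{eq:explicit}, for large $C$ this line lies below every point $(k,\E_k)$. Hence $\Lambda(C)\ge\Lambda_0(C)$ for large $C$.\qed

\section{Constructing Extremal Sequences}

\subsection{Mixtures of periodic configurations}
If $Y\subset\R$ is a multiset of period $L$, put
\[
\sigma_Y=\frac1{L^2}\sum_{j\in\Z}\big|S_{Y\cap[0,L)}(j/L)\big|^2\,\dirac_{j/L}.
\]
For Schwartz functions $r$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\frac1L\sum_{y\in Y\cap[0,L)}\ \sum_{y'\in Y}r(y-y')=\int\widehat r\,\d\sigma_Y .
\end{equation}
Fix $M\geq1$, and consider periodic multisets with at most $M$ points in any interval of length one. A \emph{mixture} is a finite convex combination $\sum_jq_j\sigma_{Y_j}$, with $q_j>0$, such that the densities $d_j$ of the $Y_j$ satisfy $\sum_jq_jd_j=1$. Let $\mathcal K_M$ be the closure of the set of mixtures in the vague topology. By \eqref{eq:poisson}, its members give mass $O(M^2)$ to every interval of length one. So $\mathcal K_M$ is convex, compact, and metrizable.

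\begin{lemma}\label{lem:mix}
Let $\mathcal F\subset\mathcal K_M$ be non-empty, and suppose that all its members agree with $\nu$ on $(-\Delta,\Delta)$. Then there is a sequence $\Gamma$, independent of $T$, which satisfies (A1) and (A2) with $\lambda=1$ and limiting measure $\nu$, and such that
\[
\liminf_{T\to\infty}\MM_\Gamma(b,\ell,T)\le\frac{\sigma([b,b+\ell])}\ell,\qquad
\limsup_{T\to\infty}\MM_\Gamma(b,\ell,T)\ge\frac{\sigma((b,b+\ell))}\ell
\]
for all $\sigma\in\mathcal F$, $b\in\R$, and $\ell>0$.
\end{lemma}

\begin{proof}
Choose mixtures $\sigma_1,\sigma_2,\dots$ whose set of limit points is the closure of $\mathcal F$. Given $\sigma_i=\sum_jq_j\sigma_{Y_j}$, form a block of length $L_i$ by laying the pieces $Y_j\cap[0,q_jL_i)$ end to end. Take $L_i$ so large that each $q_jL_i/i$ exceeds both $1$ and the period of $Y_j$. Build a multiset $Y\subset[0,\infty)$ in stages. Stage $i$ consists of $R_i$ consecutive copies of the $i$th block, where $R_iL_i\ge i\big(L_{i+1}+\sum_{j<i}R_jL_j\big)$. Then $Y$ has at most $2M$ points in any interval of length one.

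Fix $r$ with $\widehat r\in C_c^\infty(\R)$. A block of stage $i$ has $L_i(1+O_M(1/i))$ points. By \eqref{eq:poisson} and the decay of $r$, the sum of $r(y-y')$ over $y$ in this block and $y'\in Y$ is $L_i\big(\int\widehat r\,\d\sigma_i+O_{M,r}(1/i)\big)$. Hence $\#(Y\cap[0,N])\sim N$ as $N\to\infty$. Moreover, if $N$ lies in stage $i+1$, then
\begin{equation}\label{eq:stage}
\frac1N\sum_{y,y'\in Y\cap[0,N]}r(y-y')=(1-t_N)\int\widehat r\,\d\sigma_i+t_N\int\widehat r\,\d\sigma_{i+1}+o(1).
\end{equation}
Here $t_N$ is the proportion of $[0,N]$ covered by stage $i+1$. It is $1-o(1)$ at the end of that stage.

Let $\Gamma$ consist of the solutions $\gamma\ge1$ of $\frac\gamma{2\pi}\log\gamma=y$, for $y\in Y$, and put $N=\frac T{2\pi}\log T$. Then (A1) holds. For $\gamma,\gamma'\le T$, the mean value theorem gives
\[
(\gamma-\gamma')\frac{\log T}{2\pi}=(y-y')\frac{\log T}{1+\log t}
\]
with $t$ between $\gamma$ and $\gamma'$. For large $T$ the last factor is at least $\frac12$. It is $1+o(1)$ if $\gamma,\gamma'\ge T/\log T$, a condition that excludes only $o(N)$ points. Also $w(\gamma-\gamma')\to1$ for such pairs when $y-y'$ is bounded. By \eqref{eq:inv} and the decay of $r$, the integral $\int\widehat r\,\FF_\Gamma\,\d\alpha$ therefore differs from \eqref{eq:stage} by $o(1)$.

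It follows that (A2) holds, and that every $\sigma\in\mathcal F$ is a vague limit point of $\FF_\Gamma(\alpha,T)\,\d\alpha$. The two inequalities are the usual consequences of vague convergence for compact and for open sets.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
We first find integers $k\le C\le k'$ and $p\in[0,1]$ with
\[
pk+(1-p)k'=C,\qquad p\E_k+(1-p)\E_{k'}=\Lambda(C).
\]
For $C\le2$, take $k=1$ and $k'=2$. For $C>2$, take a supporting line of $\Lambda$ at $C$. Its slope is negative, since $\Lambda>\frac12$ and $\Lambda$ tends to $\frac12$. So the height of the point $(j,\E_j)$ above the line grows linearly in $j$. The line must then pass through such a point with $j\le C$ and through one with $j\ge C$. Otherwise a small tilt would raise it at $C$ while keeping it below all the points. This gives $k$ and $k'$.

Define $d\ge1$ by $1/d=p/k+(1-p)/k'$. For multisets $Z$ and $Z'$ of sizes $k$ and $k'$, consider
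\[
\sigma=\frac{pd}k\,\sigma_{d\Z+Z}+\frac{(1-p)d}{k'}\,\sigma_{d\Z+Z'}
=\frac1d\sum_{j\in\Z}\Big(\frac pk|S_Z(j/d)|^2+\frac{1-p}{k'}|S_{Z'}(j/d)|^2\Big)\dirac_{j/d}.
\]
These measures are mixtures in $\mathcal K_{2k'}$, and each of them equals $\nu=\frac Cd\dirac_0$ on $(-\frac1d,\frac1d)$. Apply Lemma \ref{lem:mix} to this family. The test function with $\widehat g(\alpha)=d(1-d|\alpha|)_+$ shows that $\Cnu\le C$.

Take $Z=X/\ell$ and $Z'=X'/\ell$, with $X$ and $X'$ fixed. As $\ell\to\infty$, both $\sigma([b,b+\ell])/\ell$ and $\sigma((b,b+\ell))/\ell$ converge, as Riemann sums, to
\[
\frac pk\int_0^1|S_X|^2+\frac{1-p}{k'}\int_0^1|S_{X'}|^2 .
\]
The infimum of this expression is $\Lambda(C)$. It equals $C$ when all the points of $X$ and $X'$ are at the origin. Comparing with Theorem \ref{thm:main}, we conclude that $\Cnu=C$ and that both limits are as stated.\qed

\subsection{Proof of Theorem \ref{thm:given}}
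We need periodic configurations with a single pair of non-zero low frequencies.

\begin{lemma}\label{lem:mode}
For each rational $\alpha\in(0,\frac12)$ there is a periodic set $Y$ of density one, with at most two points in any interval of length one, such that $\sigma_Y=\dirac_0+\frac1{100}(\dirac_\alpha+\dirac_{-\alpha})$ on $(-\frac12,\frac12)$.
\end{lemma}

\begin{proof}
Write $\alpha=a/n$, and let $J$ be the largest integer with $Ja<n/2$. Put $c=n/(10a)$, so that $c\le(J+1)/5$, and let $p(z)=\sum_{j=0}^J(-cz^a)^j/j!$. For $|z|\le1$,
\[
\big|p(z)-\exp(-cz^a)\big|\le\frac{e^cc^{J+1}}{(J+1)!}\le e^c(e/5)^{J+1}\le e^c(e/5)^{5c}<e^{-c}.
\]
So $p$ has no zeros in the closed unit disc, and $z^np(1/z)/p(z)$ is a Blaschke product of degree $n$. Consequently
\[
p(z)+z^np(1/z)=\prod_{j=1}^n(1-z_jz),
\]
with distinct $z_j$ on the unit circle. This polynomial agrees with $\exp(-cz^a)$ in all degrees less than $n/2$. Taking logarithms, we find that for $1\le m<n/2$ the sum $\sum_jz_j^m$ equals $n/10$ if $m=a$, and vanishes otherwise.

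The set $Y=\{y\in\R:e(y/n)\in\{z_1,\dots,z_n\}\}$ therefore has the required $\sigma_Y$. Poisson summation gives $\sum_{y\in Y}\kappa(x-y)\le1.2$ for all $x$. Since $\kappa>0.4$ on $[-\frac12,\frac12]$, no interval of length one contains three points of $Y$.
\end{proof}

The test function with $\widehat g(\alpha)=\Delta^{-1}(1-|\alpha|/\Delta)_+$ gives $\Cnu\le(1+m_0)/\Delta$. So the lower bound for $\mathbf L_\nu$ follows from Theorems \ref{thm:main} and \ref{thm:large}.

For the upper bound, put $q=50m_0\le1$ and $k=\lfloor1/\Delta\rfloor$. If $m_0>0$, approximate $\nu_0/m_0$ by convex combinations of the measures $\frac12(\dirac_\alpha+\dirac_{-\alpha})$. By Lemma \ref{lem:mode} and compactness, some $\sigma^*\in\mathcal K_2$ equals $\dirac_0+\nu_0/q$ on $(-\frac12,\frac12)$. If $m_0=0$, let $\sigma^*\in\mathcal K_2$ be arbitrary.

For every multiset $Z$ of size $k$, the measure $(1-q)\sigma_{k\Z+Z}+q\sigma^*$ lies in $\mathcal K_{2k}$ and equals $\nu$ on $(-\Delta,\Delta)$. Apply Lemma \ref{lem:mix} to this family, and take $Z=X/\ell$ as before. Since $\sigma^*([b,b+\ell])\ll\ell$ for $\ell\ge1$, we get $\mathbf L_\nu\le\E_k+O(m_0)$. Theorem \ref{thm:large} completes the proof.\qed

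\section{Appendix}
The values of $1+s_0+s_1(k-2)$ at $k=4$ and $k=5$ are less than $0.6321$ and $0.5567$, respectively. So the following lemma completes the proof of Theorem \ref{thm:small}.

\begin{lemma}\label{lem:345}
We have $\E_3=1+s_0+s_1$, $\E_4\ge0.633$, and $\E_5\ge0.557$.
\end{lemma}

\begin{proof}
Let $f(x)=(\sin x)/x$ and $\Sigma=\sum_{i<j}f(x_j-x_i)$. By \eqref{eq:pairs}, $\E_k=1+\frac2k\inf\Sigma$. On $[0,\infty)$, the function $f$ is negative exactly on the intervals $I_n=((2n-1)\pi,2n\pi)$. Put $A=0.2173$ and $B=0.0914$. Then
\[
f\ge-A\ \text{ on }\R,\qquad f\ge-B\ \text{ on }[2\pi,\infty),\qquad f\ge-0.058\ \text{ on }[4\pi,\infty).
\]

We have $x^2f''(x)=-2\sin x\,(\cot x+\frac x2-\frac1x)$, and the last factor decreases on each $I_n$. So $f$ is first convex and then concave on $I_n$. In particular, it is convex on $[\pi,\frac{7\pi}4]$ and on $[3\pi,\frac{7\pi}2]$. To four decimal places, the values of $(f,f')$ at $4.85$, $5.35$, and $10.1$ are $(-0.2042,0.0704)$, $(-0.1502,0.1393)$, and $(-0.0619,-0.0712)$. Using these tangent lines on the convex parts, and $f(2\pi)=f(4\pi)=0$ on the concave parts, we get
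\begin{equation}\label{eq:tangent}
f(x)\ge\max\{0.07x-0.55,\ 0.14x-0.91\}\ \text{ on }I_1,\qquad f(x)\ge0.64-0.07x\ \text{ on }I_2 .
\end{equation}

\emph{Close pairs.} Suppose that two of the points are at distance $d\le\pi$. We claim that the two terms of $\Sigma$ linking them to any third point add up to at least $-A-f(d)/2$. This is clear unless both terms are negative. In that case the two distances lie in the same $I_n$ and differ by $d$. One of them is then within $(\pi-d)/2$ of an endpoint of $I_n$, where $|f|\le\cos(d/2)/\pi\le f(d)/2$. The claim gives $\Sigma\ge-A$ if $k=3$, and $\Sigma\ge-3A$ if $k=4$. So for $k=3,4$ we may assume that all gaps between consecutive points exceed $\pi$.

\smallskip
\emph{Three points.} Here $\Sigma=f(a)+f(b)+f(a+b)$, where $a,b$ are the gaps. The choice $a=b=4.94$ gives $\Sigma<-0.4389$. If a gap is at least $\frac{7\pi}4$, then $\Sigma\ge f(\frac{7\pi}4)-A-B>-0.438$. Otherwise convexity allows us to take $a=b$. Hence $\inf\Sigma=\min_x(2f(x)+f(2x))$, which is the claim for $\E_3$. The minimum is $-0.43891\ldots$, attained at $x=4.942\ldots$.

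\smallskip
\emph{Four points.} Let $a,b,c$ be the gaps, in order, and put $s=a+b+c$. We show that $\Sigma\ge-0.734$.

If $a\ge2\pi$ or $c\ge2\pi$, the three-point case gives $\Sigma\ge-0.439-3B=-0.7132$. If $b\ge2\pi$, then at most one of $b$ and $b+c$, and at most one of $a+b$ and $s$, lies in $I_2$. Thus $\Sigma\ge-2A-2B-2(0.058)=-0.7334$. We are left with $a,b,c\in I_1$, and there are three cases.
\begin{itemize}
\item Suppose $s<4\pi$. Then $f(a+b)\ge0$ and $f(b+c)\ge0$, and some gap is less than $\frac{4\pi}3$. So $\Sigma\ge f(\frac{4\pi}3)-2A-B>-0.733$.
\item Suppose $4\pi\le s\le5\pi$. Then $f(s)\ge0$. Also $f(a)+\frac12f(b)+f(a+b)\ge-0.365$. This follows from \eqref{eq:tangent} if $a+b\in I_2$, and from $f(a+b)\ge0$ otherwise. The same holds with $c$ in place of $a$, so $\Sigma\ge-0.73$.
\item Suppose $s>5\pi$. Then \eqref{eq:tangent} gives $\Sigma\ge0.14s-2.73-2B-\frac{s-5\pi}{5\pi}>-0.72$.
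\end{itemize}

\emph{Five points.} We use \eqref{eq:trap} with $k=5$ and $\eta=\frac19$. For $t=1-s$ with $0\le s\le\eta$, we have $t-\eta\ge(\eta-s)/5$. So the last two terms of \eqref{eq:trap} add up to at least $-\sum_{i,j}R(x_i-x_j)$, where
\[
R(x)=2\eta^2\operatorname{Re}\Big(e(x)\Big(z-\frac{\bar z}5\Big)\Big),\qquad z=\int_0^1(1-s)e^{ius}\,\d s,\qquad u=2\pi\eta x .
\]
Clearly $|z|\le\frac12$. Also $|\operatorname{Im}z|=|u-\sin u|/u^2\le1/\pi$, because $\sin u\ge u(1-u/\pi)$ for $u\ge0$. Hence
\[
\Big|z-\frac{\bar z}5\Big|^2=\frac{16}{25}|z|^2+\frac45(\operatorname{Im}z)^2<0.491^2 .
\]
Thus $R\le0.982\,\eta^2$, while $R(0)=0.8\,\eta^2$. We conclude that
\[
10\,\E_5\ge\frac{55}9-\frac{20+5(0.8)+20(0.982)}{81}>5.57 .\qedhere
\]
\end{proof}

\end{document}
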